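# Pearson's degree correlation in scale-free null models: limit laws for every tail exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pearson's degree correlation coefficient of a network is usually judged against its value in a random graph with the same degrees. For i.i.d. degrees with a regularly varying tail of exponent $\gamma$, van der Hofstad, van der Hoorn, Litvak and Stegehuis found its limit law in the erased configuration model when $1<\gamma<2$. They conjectured a central limit theorem for the configuration model. We determine the scaling and the limit law in both models for every $\gamma>0$ and every slowly varying function, including the boundary exponents $1$, $2$ and $3$. The conjecture holds, with the non-random variance $2/\mu$, where $\mu$ is the mean degree. When $\mu<\infty$, we also obtain the limit law for the uniform simple graph with the given degrees.

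## 1. Introduction and results

### 1.1 Motivation

To decide whether a measured degree correlation is significant, one needs its distribution in a null model. Three standard choices are the configuration model (CM), the erased configuration model (ECM) and the uniform simple graph with given degrees. When the degrees have a heavy tail, Pearson's coefficient behaves irregularly in all three.

The closest earlier work is by van der Hofstad, van der Hoorn, Litvak and Stegehuis [1]. For $1<\gamma<2$, they show that the coefficient in the ECM is of order $n^{1/\gamma-1}$, up to a slowly varying factor, and has a negative limit after rescaling. For the CM they conjecture a mixed normal limit on the scale $n^{-1/2}$ [1, Conjecture 1.3].

Later work has gone in other directions. Kaufmann, Schaller, Bläsius and Lengler [2] show that for $1<\gamma<4/3$ every simple graph with power-law degrees has a negative coefficient of order $n^{1/\gamma-1}$. Patularu and van der Hoorn [3] study first-order limits under local convergence. Anomalous fluctuations for heavy tails were observed numerically in [4]. For sufficiently light tails, asymptotic normality is to be expected from general central limit theorems [5, 6, 7]. We know of no earlier proof of the conjecture, and of no limit law for the ECM with $\gamma\le1$ or $2\le\gamma\le3$.

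This paper covers the whole range $\gamma>0$, assuming only regular variation of the tail. We do not consider the clustering coefficient or the inhomogeneous random graph, which are also studied in [1].

### 1.2 Outline of the paper

The rest of this section defines the models and states the results. Section 2 collects the tools and explains the ideas. Section 3 treats the Gaussian and stable regimes, Section 4 the critical exponent $\gamma=2$, and Section 5 the simple graphs with $\gamma<2$. The lemmas of Section 2 are proved in the Appendix.

### 1.3 Null models with scale-free degrees

Let $D$ and $D'$ be independent non-negative integer random variables with

$$\bar F(t):=\mathbb P(D>t)=\mathbb P(D'>t)=\mathcal L(t)t^{-\gamma},\qquad\gamma>0,$$

where $\mathcal L$ is slowly varying. The degrees of the $n$ vertices are i.i.d. copies of $D$. One of them is increased by one if this is needed to make their sum $L$ even.

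The CM pairs the $L$ half-edges by a uniform perfect matching $\pi$. We write $X_{ij}$ for the number of edges between $i$ and $j$, with loops counted twice. The ECM deletes loops and merges parallel edges, so its adjacency matrix is $\widehat X_{ij}=\mathbb 1\{i\ne j,\,X_{ij}\ge1\}$. The uniform simple graph $\widetilde G$ with the given degrees has adjacency matrix $\widetilde X$. Hats and tildes mark quantities in these two models.

### 1.4 Central quantities

For a multigraph with adjacency matrix $A$ and degrees $d_i$, put $M_p=\sum_id_i^p$, so that $L=M_1$. Pearson's coefficient is

$$r=\frac NV,\qquad N=\sum_{i,j}A_{ij}d_id_j-\frac{M_2^2}{L},\qquad V=M_3-\frac{M_2^2}{L},$$

with $r=0$ if $V=0$. We write $r_n$, $\widehat r_n$ and $\widetilde r_n$ for its values in the three models. In particular, $\widehat r_n$ uses the degrees $\widehat d_i$ after erasure.

### 1.5 Notation

Let $\mu=\mathbb E[D]$, $m_p(t)=\mathbb E[D^p;D\le t]$ and $a_n=\inf\{t:\bar F(t)\le1/n\}$. Let $\Gamma_1<\Gamma_2<\dots$ be the points of a unit-rate Poisson process, and put

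$$\xi_k=\Gamma_k^{-1/\gamma},\qquad \mathcal S_{\gamma/p}=\sum_k\xi_k^p\quad(p>\gamma).$$

We write $\mathcal N$ for a standard normal variable, and $f\gg g$ for $g=o(f)$. Constants $c,C>0$ may change from line to line.

The number of ordered pairs of vertices whose degrees have product above $t$ will be approximated by

$$q_n(t)=\gamma n^2\int_{t/a_n}^{a_n}\bar F(x)\bar F(t/x)\,\frac{dx}x,\qquad a_n\le t\le a_n^2 .$$

When $2\le\gamma\le3$ and $a_n^2=o(n)$, let $b_n$ be the largest solution of $tq_n(t)=\mu n$. It exists by Lemma 2.2.

### 1.6 Results

**Theorem 1.1 (Pearson in the ECM).** *The following limits hold in distribution.*

*(i) Let $0<\gamma<1$. Put*

$$\beta_n=n\mathbb P(DD'>a_n),\qquad \phi(x)=\mathbb E[1-(1-x)^D],\qquad \Phi_p=\sum_k\phi(\xi_k/\mathcal S_\gamma)^p .$$

*If $\beta_n\to\infty$, then*

$$\Gamma(1-\gamma)\,\beta_n\widehat r_n\to-\mathcal S_\gamma^{\gamma}\,\Phi_2^2/\Phi_3 .$$

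*If $\beta_n\to\beta<\infty$, then $\beta\ge2\mathbb E[D^\gamma]$, $\Phi_1$ is finite, and*

$$\widehat r_n\to-\frac{\Phi_2^2}{\Lambda\Phi_3-\Phi_2^2},\qquad \Lambda=2\Phi_1+\Gamma(1-\gamma)\,\mathcal S_\gamma^{-\gamma}\big(\beta-2\mathbb E[D^\gamma]\big).$$

*(ii) Let $1\le\gamma<2$ and $\mu_n=m_1(a_n)$. Then*

$$\kappa_n\widehat r_n\to-\frac{\mathcal S_{\gamma/2}^2}{\mathcal S_{\gamma/3}},\qquad \kappa_n=\frac{n\,\mathbb E[1-e^{-DD'/(n\mu_n)}]}{\mathbb E[1-e^{-a_nD/(n\mu_n)}]}.$$

*(iii) Let $\gamma=2$ and $\theta_n=a_n/\sqrt{\mu n}$. If $\theta_n\to\theta\in(0,\infty)$, put $w_k=\theta\xi_k$. Then*

$$\sqrt{\mu n}\,\widehat r_n\to\frac{\sum_{k,l}w_kw_l(B_{kl}-w_kw_l)}{\sum_kw_k^3}.\tag{1.1}$$

*Here $B_{kk}=0$ and, given $(w_k)$, the $B_{kl}=B_{lk}$ with $k<l$ are independent Bernoulli variables with means $1-e^{-w_kw_l}$.*

*If $\theta_n\to0$, put $t_n=b_n$. If $\theta_n\to\infty$, put $t_n=\mu n$. In both cases,*

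$$\frac{\mu na_n^3}{\omega_n}\,\widehat r_n\to-\frac1{\mathcal S_{2/3}},\qquad \omega_n=\int_{t_n}^{a_n^2}2s\,q_n(s)\,ds.\tag{1.2}$$

*(iv) Let $2<\gamma<3$. Then*

$$\frac{a_n^3}{2b_n}\,\widehat r_n\to\frac{\mathcal Z}{\mathcal S_{\gamma/3}},$$

*where $\mathcal Z$ is independent of $\mathcal S_{\gamma/3}$ and has the $(\gamma-1)$-stable law*

$$\log\mathbb E[e^{iz\mathcal Z}]=\frac\gamma2\int_0^\infty(e^{izs}-1-izs)s^{-\gamma}\,ds .$$

*(v) Let $\gamma\ge3$. Then $\tau_n^{-1}\sqrt{\mu n/2}\;\widehat r_n\to\mathcal N$. Here $\tau_n=1$ if $\mathbb E[D^3]<\infty$, and otherwise*

$$\tau_n^2=\mathbb E\big[(DD')^3;\ DD'\le b_n,\ D\le a_n,\ D'\le a_n\big]\big/m_3(a_n)^2 .$$

The double series in (1.1) converges in $L^2$ given $(w_k)$, because $\sum_kw_k^3<\infty$. If $\mu<\infty$, then $\kappa_n\sim\mu n/a_n$, so part (ii) contains [1, Theorem 1.1].

**Theorem 1.2 (Pearson in the CM).**

*(i) If $\gamma<2$, or if $\gamma=2$ and $\theta_n\to\infty$, then $\sqrt{L/2}\;r_n\to\mathcal N$ in distribution. In particular, for $1<\gamma<2$,*

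$$\sqrt n\,r_n\to\sqrt{2/\mu}\;\mathcal N.$$

*(ii) If $\gamma=2$ and $\theta_n\to\theta\in(0,\infty)$, then $r_n$ satisfies (1.1) with conditionally independent $B_{kl}=B_{lk}\sim\mathrm{Poi}(w_kw_l)$ for $k<l$ and $B_{kk}/2\sim\mathrm{Poi}(w_k^2/2)$.*

*(iii) If $\gamma=2$ and $\theta_n\to0$, or if $\gamma>2$, then $r_n$ obeys the same limit law as $\widehat r_n$.*

**Theorem 1.3 (Pearson in the uniform graph).** *Let $\mu<\infty$. With high probability a simple graph with the sampled degrees exists, and $\widetilde r_n$ obeys the limit laws of Theorem 1.1(ii)–(v). The only change is that the Bernoulli means in (1.1) become $w_kw_l/(1+w_kw_l)$.*

All statements also hold along subsequences. Every subsequence has a further subsequence along which $\beta_n$, or $\theta_n$, converges in $[0,\infty]$. The theorems therefore cover every regularly varying degree law.

**Pure power laws.** Let $\bar F(t)\sim ct^{-\gamma}$. Evaluating the normalizations gives:

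- $\beta_n\sim c\log n$ for $\gamma<1$;
- $\kappa_n\sim(\log n)^2/(2\log\log n)$ for $\gamma=1$;
- $\theta=\sqrt{c/\mu}$ for $\gamma=2$;
- $b_n^{\gamma-1}\sim\frac{(\gamma-2)c^2}{(\gamma-1)\mu}\,n\log n$ for $2<\gamma\le3$.

For $\gamma=3$, $\tau_n^2$ tends to the probability that two independent uniform variables on $[0,1/3]$ have sum at most $1/2$, which is $7/8$. The resulting orders of magnitude are as follows.

| Exponent | ECM | CM |
|---|---|---|
| $\gamma<1$ | $1/\log n$, negative | $n^{-1/(2\gamma)}$, mixed normal |
| $\gamma=1$ | $\log\log n/(\log n)^2$, negative | $(n\log n)^{-1/2}$, normal |
| $1<\gamma<2$ | $n^{1/\gamma-1}$, negative | $n^{-1/2}$, normal, variance $2/\mu$ |
| $\gamma=2$ | $n^{-1/2}$, Bernoulli series | $n^{-1/2}$, Poisson series |
| $2<\gamma<3$ | $(n\log n)^{1/(\gamma-1)}n^{-3/\gamma}$, ratio of stable variables | same as ECM |
| $\gamma=3$ | $n^{-1/2}$, normal, variance $7/(4\mu)$ | same as ECM |
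| $\gamma>3$ | $n^{-1/2}$, normal, variance $2/\mu$ | same as ECM |

**The sign of the coefficient.** A centred $\alpha$-stable variable with $1<\alpha<2$ and no negative jumps is negative with probability $1/\alpha$ [8, Chapter VIII]. Hence

$$\lim_{n\to\infty}\mathbb P(\widehat r_n<0)=\begin{cases}1,&\gamma<2,\\ 1/(\gamma-1),&2<\gamma<3,\\ 1/2,&\gamma\ge3.\end{cases}$$

For $\gamma<2$ the corresponding limit in the CM is $1/2$, so the negative bias is caused by simplicity. For $2<\gamma<3$ the same bias is already present in the CM.

**The variance in the CM.** Theorem 1.2(i) proves the conjecture of [1] and shows that the limiting variance is not random. The random variance in Lemma 1.4 of the arXiv version of [1] comes from using $\operatorname{Var}X_{ii}\sim d_i^2/L$ for large degrees. Since loops count twice, the correct value is $2d_i^2/L$, and the random term then cancels.

**The ECM need not be neutral.** Let $\gamma<1$ and $\bar F(t)\sim ct^{-\gamma}(\log t)^{-2}$. Splitting according to whether $D$ or $D'$ is at most $\sqrt t$, dominated convergence gives $\mathbb P(DD'>t)\sim2\mathbb E[D^\gamma]\bar F(t)$. Thus $\widehat r_n$ converges, without rescaling, to the negative variable $-\Phi_2^2/(2\Phi_1\Phi_3-\Phi_2^2)$.

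## 2. Overview of the proofs

### 2.1 Results for regularly varying degrees

We use Karamata's theorems, Potter's bounds and the uniform convergence theorem [9] freely.

As in [10], we construct all degree sequences from one Poisson process, taking the $k$th largest degree to be $\inf\{t\ge0:\bar F(t)\le\Gamma_k/\Gamma_{n+1}\}$. After the parity correction, list the degrees as $\Delta=d_1\ge\dots\ge d_n$. Put

$$T_n(x)=\#\{i:d_i>x\},\qquad U_n(x)=n\bar F(x),\qquad \lambda_{ij}=d_id_j/L .$$

Before the correction, $T_n(x)=\#\{k:\Gamma_k<\Gamma_{n+1}\bar F(x)\}$. Since $\Gamma_k/k\to1$, the following holds almost surely, for every $\varepsilon>0$, all large $n$ and all $x\ge0$:

$$T_n(x)\le CU_n(x),\qquad |T_n(x)-U_n(x)|\le\varepsilon U_n(x)+C_\varepsilon,\qquad d_k/a_n\to\xi_k\ \text{ for each }k.\tag{2.1}$$

The correction changes $T_n(x)$ by at most one and leaves it at most the uncorrected $T_n(x-1)$. It therefore preserves (2.1).

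**From now on the degrees are deterministic and satisfy (2.1).** Constants may depend on the realization. We prove the theorems with $(\xi_k)$ fixed. Averaging then gives the stated results, including the independence in Theorem 1.1(iv).

**Lemma 2.1 (Power sums).**

*(i) Let $y\ge1$. For $p>\gamma$, $\sum_i(d_i\wedge y)^p\le Cy^pU_n(y)$. For $0\le p<\gamma$, $\sum_id_i^p\mathbb 1\{d_i>y\}\le Cy^pU_n(y)$.*

*(ii) For $p>\gamma$, $(d_k/a_n)_k\to(\xi_k)_k$ in $\ell^p$. Thus $M_p\sim\mathcal S_{\gamma/p}a_n^p$.*

*(iii) The empirical degree law converges to the law of $D$. If $\mathbb E[D^p]<\infty$, its $p$th powers are uniformly integrable and $M_p\sim n\mathbb E[D^p]$.*

*(iv) If $y_n\to\infty$, then $\sum_id_i^\gamma\mathbb 1\{d_i\le y_n\}\sim nm_\gamma(y_n\wedge a_n)$. In particular, $M_\gamma\sim nm_\gamma(a_n)=n^{1+o(1)}$ and $M_\gamma\gg a_n^\gamma$.*

It follows that $M_2^2/L=o(a_n^3)$ for $1\le\gamma<3$, and hence

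$$V\sim\mathcal S_{\gamma/3}\,a_n^3\qquad(1\le\gamma<3).\tag{2.2}$$

The next lemma is the main input for $2\le\gamma\le3$.

**Lemma 2.2 (Products of degrees).**

*(i) Let $a_n\ll t_n\ll a_n^2$. Let $g$ be piecewise continuous, with $|g(s)|\le C(s^{\gamma+\delta}\wedge s^{\gamma-\delta})$ for some $\delta\in(0,\gamma)$. Then $q_n(t_n)\to\infty$ and*

$$\frac1{q_n(t_n)}\sum_{i,j}g\Big(\frac{d_id_j}{t_n}\Big)\to I(g):=\int_0^\infty g(s)\,\gamma s^{-\gamma-1}\,ds .$$

*(ii) If $2\le\gamma\le3$ and $a_n^2=o(n)$, then $b_n$ exists for large $n$, $b_n=n^{1/(\gamma-1)+o(1)}$, and $a_n\ll b_n\ll a_n^2$.*

### 2.2 Results for random matchings and uniform graphs

The letters $u,v$ denote half-edges, and $d(u)$ is the degree of the vertex carrying $u$. Put $x_u=d(u)-M_2/L$, so that $\sum_ux_u=0$. In the CM,

$$N=\sum_ux_ux_{\pi(u)},\qquad V=\sum_ux_u^2,\qquad \mathbb E[N]=-\frac V{L-1}.\tag{2.3}$$

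**Lemma 2.3 (Random matchings).**

*(i) For symmetric weights $c_{ij}\ge0$ and $A\in\{X,\widehat X\}$,*

$$\operatorname{Var}\Big(\sum_{i,j}c_{ij}A_{ij}\Big)\le8\sum_{i,j}c_{ij}^2\,\mathbb E[A_{ij}].$$

*(ii) Let $\mathcal P_1,\dots,\mathcal P_m$ be disjoint sets of unordered pairs of half-edges, with $|\mathcal P_a|/L\to\nu_a<\infty$. Suppose that each half-edge lies in $o(L)$ of these pairs, uniformly. Then the counts $|\pi\cap\mathcal P_a|$ converge jointly to independent $\mathrm{Poi}(\nu_a)$ variables.*

*(iii) For symmetric $f$, put $\|f\|^2=\sum_{u\ne v}f(u,v)^2$, $R_u=\sum_{v\ne u}f(u,v)$ and $Y_f=\sum_uf(u,\pi(u))$. If $\max f^2=o(\|f\|^2/L)$ and $\sum_uR_u^2=o(L\|f\|^2)$, then*

$$\frac{Y_f-\mathbb E[Y_f]}{\|f\|\sqrt{2/L}}\to\mathcal N .$$

*(iv) For $i\ne j$, the probability $p_{ij}=\mathbb P(X_{ij}\ge1)$ satisfies $p_{ij}\le1\wedge2\lambda_{ij}$ and $|p_{ij}-\lambda_{ij}|\le C\lambda_{ij}^2+C\lambda_{ij}/L$. Uniformly over pairs with $d_i\ge d_j\ge1$,*

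$$p_{ij}\sim1-(1-d_i/L)^{d_j}.$$

Suppose now that $\mu<\infty$, and let $J$ be the sum of the $\Delta$ largest degrees. Then $\Delta=o(n)$, and $J=o(n)$ by uniform integrability. For large $n$, the Erdős–Gallai inequalities

$$\sum_{i\le k}d_i\le k(k-1)+\sum_{i>k}(d_i\wedge k)$$

hold. For $k\le\Delta$ the left side is $o(n)$ and the right side is at least $cn$. For $k>\Delta$ the left side is at most $k(k-1)$. Thus $\widetilde G$ exists. We use two known results about it.

**Edge probabilities** (Gao and Ohapkin [11, Theorem 1]). Suppose $J=o(L)$. Let $H$ have a bounded number of edges and $\mathbb P(H\subset\widetilde G)>0$. Let $d_i'$ be $d_i$ minus the degree of $i$ in $H$. Then, uniformly over $ij\notin H$,

$$\mathbb P(ij\in\widetilde G\mid H\subset\widetilde G)=\big(1+O(J/L)\big)\frac{d_i'd_j'}{L+d_i'd_j'}.\tag{2.4}$$

**Switching** (Janson [12, Theorems 2.1 and 3.2]). Suppose $L=\Theta(n)$, $M_2=O(n)$ and $\Delta=o(\sqrt n)$. Call loops and parallel edges *bad*. Starting from the CM, repeatedly switch the endpoints of a bad edge with those of a uniformly chosen other edge. With high probability no new bad edge appears and the process stops after $O_{\mathbb P}(1)$ steps. The resulting graph has total variation distance $o(1)$ from $\widetilde G$.

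### 2.3 Heuristics

The following picture guides the proofs but is not used in them.

Two of the largest hubs share about $a_n^2/L$ edges. For $\gamma<2$ this number diverges, so $N$ is Gaussian in the CM. A simple graph cannot contain these edges, and the term $-M_2^2/L$ then dominates. For $\gamma=2$ the number can be of order one, which leads to (1.1).

For $2<\gamma<3$ the largest hubs are not adjacent. The numerator is governed by a few edges whose degree product is of order $b_n$. Their endpoints typically have degrees much smaller than $a_n$, which makes the numerator independent of the denominator. For $\gamma\ge3$ no single edge matters.

## 3. The Gaussian and stable regimes

In Sections 3.1–3.3 we work in the CM.

### 3.1 Proof of Theorem 1.2(i)

We have $V\ge ca_n^3$. For $\gamma\ge1$ this is (2.2). For $\gamma<1$, the ratio $V/a_n^3$ tends to $\mathcal S_{\gamma/3}-\mathcal S_{\gamma/2}^2/\mathcal S_\gamma$, which is positive by the strict Cauchy–Schwarz inequality. The hypotheses also give $L=o(a_n^2)$. Hence $\Delta^2\sqrt L=o(V)$.

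Take $f(u,v)=x_ux_v$. Since $|x_u|\le\Delta$ and $R_u=-x_u^2$,

$$V^2-\Delta^2V\le\|f\|^2\le V^2,\qquad \max f^2\le\Delta^4=o(V^2/L),\qquad \sum_uR_u^2\le\Delta^2V=o(V^2).$$

Lemma 2.3(iii) and (2.3) give $\sqrt{L/2}\,N/V\to\mathcal N$. ∎

### 3.2 The stable regime $2<\gamma<3$

Write $b=b_n$ and $\varrho(ds)=\frac\gamma2s^{-\gamma}ds$. Recall that $bq_n(b)\sim L$. Whenever $sg(s)$ satisfies the hypothesis of Lemma 2.2,

$$\frac1{2L}\sum_{i,j}d_id_j\,g\Big(\frac{d_id_j}b\Big)\to\int g\,d\varrho.\tag{3.1}$$

Give the pair $\{u,v\}$ the mark $d(u)d(v)/b$. Then $(N-\mathbb E[N])/(2b)$ is the centred sum of the marks of the edges of $\pi$.

Fix $0<s<s'\le\infty$. The number of pairs with mark in $(s,s']$ is $\frac12\sum_{i,j}d_id_j\mathbb 1\{s<d_id_j/b\le s'\}$, up to a diagonal correction of at most $\sum_id_i\mathbb 1\{d_i^2>sb\}=o(L)$. By (3.1), this number is asymptotic to $L\varrho((s,s'])$. Each half-edge lies in at most $\sum_jd_j\mathbb 1\{d_j>sb/\Delta\}=o(L)$ of these pairs, because $b/\Delta\to\infty$.

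By Lemma 2.3(ii), the edge marks exceeding $\varepsilon$ converge to a Poisson process of intensity $\varrho$ on $(\varepsilon,\infty)$. Since $s'=\infty$ was allowed, no mark escapes to infinity, so their sum also converges in distribution. Its expectation tends to $\int_\varepsilon^\infty s\,\varrho(ds)$, by (3.1) with $g(s)=s\mathbb 1\{s>\varepsilon\}$. The diagonal correction here is $O(M_3/(Lb))$, which vanishes because $3/\gamma-1<1/(\gamma-1)$.

By Lemma 2.3(i) and (3.1), the sum of the remaining marks has variance at most

$$\frac C{b^2L}\sum_{i,j}(d_id_j)^3\mathbb 1\{d_id_j\le\varepsilon b\}\le C\varepsilon^{3-\gamma}+o(1).$$

Letting $n\to\infty$ and then $\varepsilon\to0$ gives $(N-\mathbb E[N])/(2b)\to\mathcal Z$. Moreover, $\mathbb E[N]=O(M_3/L)=o(b)$. Together with (2.2), this proves the limit in Theorem 1.1(iv) for $r_n$. ∎

### 3.3 The Gaussian regime $\gamma\ge3$

Here $M_2/L=O(1)$, so $|x_u|\le Cd(u)$. Also $\Delta\le n^{1/3+o(1)}$, so $M_5\le\Delta^2M_3=o(nM_3)$. Put

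$$f(u,v)=x_ux_v\mathbb 1\{d(u)d(v)\le t\}.$$

We will choose $t$ so that

$$t\gg\Delta,\qquad \|f\|^2\ge cnM_3,\qquad t+\frac1L\sum_{i,j}(d_id_j)^2\mathbb 1\{d_id_j>t\}=o\big(\|f\|/\sqrt L\big).\tag{3.2}$$

Suppose that (3.2) holds. Then $\max|f|\le Ct=o(\|f\|/\sqrt L)$. Since $\sum_vx_v=0$,

$$|R_u|\le Cd(u)\Big(\Delta+\sum_jd_j^2\mathbb 1\{d_j>t/\Delta\}\Big)=d(u)\,o(n),$$

uniformly in $u$. Thus $\sum_uR_u^2=o(n^2M_3)=o(L\|f\|^2)$, and Lemma 2.3(iii) applies.

By (3.2), $\mathbb E|N-Y_f|=o(\|f\|/\sqrt L)$. Also $|\mathbb E[N]|=n^{o(1)}$, whereas $\|f\|/\sqrt L\ge c\sqrt n$. Therefore

$$\frac{N}{\|f\|\sqrt{2/L}}\to\mathcal N .$$

It remains to choose $t$ and to show that $\|f\|\sim\tau_nV$.

**Finite third moment.** By uniform integrability,

$$\delta_n:=n^{-2}\sum_{i,j}(d_id_j)^3\mathbb 1\{d_id_j>n^{1/4}\}\to0 .$$

Take $t=\sqrt n\max(\delta_n^{1/2},n^{-1/12})$, so that $\Delta\ll t\ll\sqrt n$. The ratio $V/n$ has a positive limit, and $\|f\|^2=V^2-O(n^2\delta_n+M_5)\sim V^2$. The last term on the left of (3.2) is at most $n^2\delta_n/(Lt)=o(\sqrt n)$. Hence (3.2) holds.

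**Infinite third moment.** Now $\gamma=3$ and $V\sim M_3\sim nm_3(a_n)$. Take $t=b=b_n$ and put

$$\Sigma=\sum_{i,j}(d_id_j)^3\mathbb 1\{d_id_j\le b\}.$$

Since $b/\Delta\to\infty$, we have $\Sigma\ge M_3\sum_jd_j^3\mathbb 1\{d_j\le b/\Delta\}\gg nM_3$.

Pairs in which some degree is at most $K$ contribute $O_K(nM_3)$ to both $\Sigma$ and $\|f\|^2$. For $d(u)>K$ we have $x_u/d(u)=1+O(1/K)$. The omitted terms $u=v$ total $O(M_5)$. It follows that $\|f\|^2\sim\Sigma$.

Lemma 2.2 with $g(s)=s^3\mathbb 1\{1/K<s\le1\}$ gives $\Sigma\ge(3\log K+o(1))\,b^2L$ for every $K$. Hence $\|f\|/\sqrt L\gg b$. With $g(s)=s^2\mathbb 1\{s>1\}$, the same lemma shows that the last term on the left of (3.2) is $O(b)$. So (3.2) holds.

Finally, apply Lemma 2.1(iv) first to the sum over $j$ and then to the sum over $i$. The truncation levels tend to infinity uniformly, so

$$\Sigma\sim n\,\mathbb E\Big[D^3\sum_id_i^3\mathbb 1\{d_iD\le b\};\,D\le a_n\Big]\sim n^2\,\mathbb E\big[D^3m_3\big((b/D)\wedge a_n\big);\,D\le a_n\big]\sim\tau_n^2V^2 .$$

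This proves the limit in Theorem 1.1(v) for $r_n$. ∎

### 3.4 Passing to simple graphs when $\gamma>2$

Count the loops and the pairs of parallel edges that have an endpoint of degree above $K$. Their expected number is at most

$$C\Big(1+\frac{M_2}L\Big)\frac1L\sum_id_i^2\mathbb 1\{d_i>K\}.$$

This is bounded for $K=0$, and its limit superior vanishes as $K\to\infty$. Hence both the number of bad edges and the largest degree at their endpoints are $O_{\mathbb P}(1)$.

Erasure therefore changes $M_1$, $M_2$ and $M_3$ by $O_{\mathbb P}(1)$. It changes the contribution of only $O_{\mathbb P}(1)$ edges to $N$, each by $O_{\mathbb P}(\Delta)$. Thus

$$\widehat V=V+O_{\mathbb P}(1),\qquad \widehat N=N+O_{\mathbb P}(\Delta).$$

In Janson's construction, the uniformly chosen edges also have endpoints of degree $O_{\mathbb P}(1)$, by Lemma 2.1(iii). The switchings therefore change $N$ by $O_{\mathbb P}(1)$ and leave $V$ unchanged.

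These errors are negligible, since $\Delta=o(b_n)$ in Section 3.2 and $\Delta=o(\sqrt n)$ in Section 3.3. All three theorems follow for $\gamma>2$. ∎

## 4. The critical exponent $\gamma=2$

We treat $A\in\{X,\widehat X,\widetilde X\}$ together. The case $A=X$ with $\theta_n\to\infty$ was settled in Section 3.1 and is excluded. Throughout this section,

$$\Delta=n^{1/2+o(1)},\qquad M_2=n^{1+o(1)},\qquad J\le\sqrt{\Delta M_2}=n^{3/4+o(1)}.$$

### 4.1 A common estimate

For a symmetric set $\mathcal I$ of pairs of vertices, put

$$N_{\mathcal I}=\sum_{(i,j)\in\mathcal I}d_id_j(A_{ij}-\lambda_{ij}),\qquad \Sigma_{\mathcal I}=\sum_{(i,j)\in\mathcal I}\lambda_{ij}^3 .$$

Let $N_{\rm all}$ be the sum over all pairs. It is exactly the numerator of the coefficient in the CM and in the uniform graph.

In the ECM, the number $Y=L-\widehat L$ of erased half-edges satisfies

$$\mathbb E[Y]\le\sum_i\mathbb E[X_{ii}]+\sum_{i\ne j}\mathbb E\binom{X_{ij}}2\le C(1+M_2/L)^2=n^{o(1)}.$$

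Moreover, $0\le M_p-\widehat M_p\le p\Delta^{p-1}Y$ for $p=2,3$, and

$$0\le\sum_{i,j}\widehat X_{ij}(d_id_j-\widehat d_i\widehat d_j)\le2\sum_i(d_i-\widehat d_i)\sum_j\widehat X_{ij}d_j\le2YJ .$$

Hence $\widehat V/V\to1$ in probability and $\widehat N=N_{\rm all}+O_{\mathbb P}(n^{4/5})$. By (2.2), it suffices to study $N_{\rm all}$ in all three models.

Lemma 2.3(i), (iv) and (2.4) give the following estimates for large $n$. For all $i,j$ we have $\mathbb E[A_{ij}]\le C\lambda_{ij}$, and for $i\ne j$,

$$|\mathbb E[A_{ij}]-\lambda_{ij}|\le C\lambda_{ij}^2+n^{-1/5}\lambda_{ij}.$$

For symmetric weights $c_{ij}\ge0$,

$$\operatorname{Var}\Big(\sum c_{ij}A_{ij}\Big)\le C\sum c_{ij}^2\lambda_{ij}+n^{-1/5}\Big(\sum c_{ij}\lambda_{ij}\Big)^2.$$

For the uniform graph, the variance bound holds because (2.4) gives $\mathbb P(e,e'\in\widetilde G)\le(1+O(J/L))\,\mathbb P(e\in\widetilde G)\,\mathbb P(e'\in\widetilde G)$ for distinct edges $e,e'$.

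Since $\sum_{i,j}d_id_j\lambda_{ij}=n^{1+o(1)}$, these estimates yield

$$\frac1L\,\mathbb E[N_{\mathcal I}^2]^{1/2}\le C\Big(\Sigma_{\mathcal I}+\Sigma_{\mathcal I}^{1/2}+\sum_{(i,i)\in\mathcal I}\lambda_{ii}^2\Big)+n^{-1/11}.\tag{4.1}$$

### 4.2 The case $\theta_n\to\theta\in(0,\infty)$

By Lemma 2.1(ii), $(d_k/\sqrt L)_k\to(w_k)_k$ in $\ell^3$. For fixed $K$, the array $(A_{kl})_{k,l\le K}$ converges to the array $(B_{kl})_{k,l\le K}$ of the relevant theorem. For the CM and ECM this follows from Lemma 2.3(ii). For the uniform graph, iterating (2.4) gives

$$\mathbb P(H\subset\widetilde G)\to\prod_{kl\in H}\frac{w_kw_l}{1+w_kw_l}$$

for every graph $H$ on $\{1,\dots,K\}$, and these probabilities determine the joint law.

For $\mathcal I=\{(i,j):i\vee j>K\}$, the right side of (4.1) vanishes as $n\to\infty$ and then $K\to\infty$. Thus

$$N_{\rm all}/L\to\sum_{k,l}w_kw_l(B_{kl}-w_kw_l).$$

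Since $V\sim L^{3/2}\sum_kw_k^3$, we obtain (1.1) in each model. ∎

### 4.3 The cases $\theta_n\to0$ and $\theta_n\to\infty$

Write $t=t_n$ and $q=q_n(t)$. In both cases Lemma 2.2 applies, and

$$t=n^{1+o(1)},\qquad t\le CL,\qquad tq\ge cL.$$

Put $\mathcal I=\{(i,j):d_id_j\le t\}$ and $W=\sum_{i,j}(d_id_j)^2\mathbb 1\{d_id_j>t\}$. Then

$$N_{\rm all}=-\frac WL+N_{\mathcal I}+\sum_{i,j}d_id_jA_{ij}\mathbb 1\{d_id_j>t\}.\tag{4.2}$$

Lemma 2.2 gives $\Sigma_{\mathcal I}=O(t^3q/L^3)$, and $\sum_i\lambda_{ii}^2=O(a_n^4/L^2)$. Thus (4.1) gives $N_{\mathcal I}=O_{\mathbb P}((t^2q+a_n^4)/L)$.

The last sum in (4.2) is $O_{\mathbb P}(t^2q/L)$. If $\theta_n\to\infty$, then $A_{ij}\le1$ and $t\sim L$, so this follows from Lemma 2.2 with $g(s)=s\mathbb 1\{s>1\}$. If $\theta_n\to0$, then $tq\sim L$, and Lemma 2.2 with $g(s)=s^{3/2}\mathbb 1\{s>1\}$ shows that

$$Z:=\sum_{i,j}(d_id_j/t)^{1/2}A_{ij}\mathbb 1\{d_id_j>t\}$$

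has bounded expectation. Since the $A_{ij}$ are integers, the last sum in (4.2) is at most $tZ^2=O_{\mathbb P}(t)$, as required.

Next, $W\gg t^2q+a_n^4$. Indeed, for every $K$, Lemma 2.2 with $g(s)=s^2\mathbb 1\{1<s\le K\}$ gives $W\ge(2\log K+o(1))t^2q$. Also $W\ge(\sum_{k\le K}d_k^2)^2$ for large $n$, and $\sum_k\xi_k^2=\infty$. Therefore $N_{\rm all}=-(1+o_{\mathbb P}(1))W/L$.

It remains to identify $W$. With $Q(s)=\#\{(i,j):d_id_j>s\}$,

$$W=t^2Q(t)+\int_t^\infty2sQ(s)\,ds,$$

and the first term is $O(t^2q)=o(W)$. Lemma 2.2 holds along every admissible sequence. So for each $\varepsilon>0$ there is $K$ such that, for large $n$, $|Q(s)/q_n(s)-1|\le\varepsilon$ on $[t,a_n^2/K]$.

Above $a_n^2/K$, both $Q$ and $q_n$ are $O_K(1)$, and $Q$ vanishes above $\Delta^2$. That range contributes $O_K(a_n^4)=o(W)$ to $W$ and to $\omega_n$. Hence $W\sim\omega_n$, and (1.2) follows from (2.2). This completes the case $\gamma=2$. ∎

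## 5. Simple graphs with $\gamma<2$

As in [1], we show that the positive part of the numerator is negligible. For $\gamma\le1$, erasure can change the hub degrees and the number of edges at leading order, so we determine these first. The description of the hubs for $\gamma<1$ through the Poisson–Dirichlet weights $P_k=\xi_k/\mathcal S_\gamma$ goes back to [13].

Put $\psi(z)=\mathbb E[1-e^{-zD}]$. This function is regularly varying at zero with index $\gamma\wedge1$, and $\psi(z)\sim\Gamma(1-\gamma)\bar F(1/z)$ when $\gamma<1$ [9, Section 8.1]. Define

$$(h_n,\eta_k)=\begin{cases}\big(n,\ \phi(P_k)\big),&\gamma<1,\\ \big(n\psi(a_n/(n\mu_n)),\ \xi_k\big),&1\le\gamma<2.\end{cases}$$

Then $h_n=n^{1/(\gamma\vee1)+o(1)}$. For $\gamma<1$, $(d_k/L)_k\to(P_k)_k$ in $\ell^1$. For $\gamma\ge1$, $L\sim n\mu_n\gg a_n$.

If $g$ is nondecreasing with $g(0)=0$ and $g\le1$, integrating (2.1) against $dg$ gives

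$$\sum_ig(d_i)\le Cn\,\mathbb E[g(D)],\qquad \Big|\sum_ig(d_i)-n\mathbb E[g(D)]\Big|\le\varepsilon n\,\mathbb E[g(D)]+C_\varepsilon.\tag{5.1}$$

We also have

$$\mathbb E[\widehat L]\le n^{1+o(1)}.\tag{5.2}$$

For $\gamma\ge1$ this follows from $\widehat L\le L$. For $\gamma<1$ it follows from $\sum p_{ij}\le C\sum\lambda_{ij}^\gamma=CM_\gamma^2/L^\gamma$.

### 5.1 The erased degrees of the hubs

**Proposition 5.1.** *In probability, $(\widehat d_k/h_n)_k\to(\eta_k)_k$ in $\ell^2$. Consequently, $\widehat M_p/h_n^p\to\sum_k\eta_k^p$ for $p=2,3$.*

*Proof.* Fix $k$. If $\gamma<1$, Lemmas 2.3(iv) and 2.1(iii) give $\mathbb E[\widehat d_k]/n\to\phi(P_k)$. If $\gamma\ge1$, then $\Delta=o(L)$, so Lemma 2.3(iv) and (5.1) give

$$\mathbb E[\widehat d_k]\sim\sum_{j\ne k}(1-e^{-\lambda_{kj}})\sim n\psi(d_k/L)\sim\xi_kh_n .$$

By Lemma 2.3(i), $\operatorname{Var}\widehat d_k\le4\mathbb E[\widehat d_k]$. Hence each coordinate converges.

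Choose $\alpha\in(\gamma/2,\gamma\wedge1)$. Since $p_{kj}\le C(1-e^{-\lambda_{kj}})$, (5.1) and Potter's bound give, uniformly in $k$,

$$\mathbb E[\widehat d_k]\le Cn\psi(d_k/L)\le Ch_n(d_k/a_n)^\alpha .$$

Therefore

$$h_n^{-2}\sum_{k>K}\mathbb E[\widehat d_k^{\,2}]\le C\sum_{k>K}(d_k/a_n)^{2\alpha}+4h_n^{-2}\,\mathbb E[\widehat L].$$

By Lemma 2.1(ii) and (5.2), this vanishes as $n\to\infty$ and then $K\to\infty$. ∎

### 5.2 The number of remaining edges

For $\gamma<1$, write $c_*=\Gamma(1-\gamma)\mathcal S_\gamma^{-\gamma}$.

**Proposition 5.2.** *In each of the following cases, $\widehat L/\mathbb E[\widehat L]\to1$ in probability.*

*(i) If $1\le\gamma<2$, then $\mathbb E[\widehat L]\sim\kappa_nh_n$ and $\kappa_n\to\infty$.*

*(ii) If $\gamma<1$ and $\beta_n\to\infty$, then $\mathbb E[\widehat L]\sim c_*\beta_nn$.*

*(iii) If $\gamma<1$ and $\beta_n\to\beta<\infty$, then $\beta\ge2\mathbb E[D^\gamma]$ and $\mathbb E[\widehat L]/n\to\Lambda<\infty$.*

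*Proof.* Lemma 2.3(i) gives $\operatorname{Var}\widehat L\le8\mathbb E[\widehat L]$, so it suffices to compute the mean. Put

$$\chi_K(x,y)=(1-e^{-xy/L})\mathbb 1\{x,y>K\},\qquad \mathcal E_K=n^2\,\mathbb E[\chi_K(D,D')].$$

We claim that, for small $\varepsilon$ and large $n$,

$$\Big|\sum_{i\ne j:\ d_i,d_j>K}p_{ij}-\mathcal E_K\Big|\le C\varepsilon\,\mathcal E_K+C_\varepsilon\,n\bar F(K),\tag{5.3}$$

with constants independent of $K\ge0$.

Apply (5.1) to $\chi_K(d_i,\cdot)$ for each of the $T_n(K)\le Cn\bar F(K)$ relevant vertices $i$. Then apply it to $x\mapsto\mathbb E[\chi_K(x,D)]/\bar F(K)$. This proves (5.3) with $\sum_{i,j}\chi_K(d_i,d_j)$ in place of the sum of the $p_{ij}$.

If $d_i,d_j\le\varepsilon L$, Lemma 2.3(iv) gives $p_{ij}=(1+O(\varepsilon))(1-e^{-\lambda_{ij}})$. At most $1/\varepsilon$ degrees exceed $\varepsilon L$. The remaining pairs, including the diagonal, therefore number at most $(1+2/\varepsilon)T_n(K)$. This proves (5.3).

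Taking $K=0$ shows that $\mathbb E[\widehat L]\sim\mathcal E_0$ whenever $\mathcal E_0\gg n$.

*(i)* Since $L\sim n\mu_n$, concavity gives $\mathcal E_0\sim\kappa_nh_n$.

Suppose $\mu<\infty$. Dominated convergence gives $\mathcal E_0\sim\mu n$ and $h_n\sim a_n=o(n)$. We have $\widehat L\le L\sim\mu n$, while the pairs with both degrees at most $K$ contribute $(1+o(1))\,nm_1(K)^2/\mu$ to $\mathbb E[\widehat L]$. Hence $\mathbb E[\widehat L]\sim\mu n$.

Suppose $\mu=\infty$. Restricting to $D\le a_n$ and $D'\le K$, and using $a_n=o(L)$, gives $\mathcal E_0\ge(1+o(1))\,nm_1(K)$ for every $K$. Hence $\mathcal E_0\gg n\ge h_n$, as required.

*(ii)* The product of two independent non-negative variables with regularly varying tails of index $-\gamma$ again has such a tail [14]. The asymptotic formula for $\psi$ therefore also applies to $DD'$, and

$$\mathcal E_0\sim\Gamma(1-\gamma)\,n^2\,\mathbb P(DD'>L)\sim c_*\beta_nn.\tag{5.4}$$

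This proves (ii).

*(iii)* For each fixed $k$ we have $n\psi(k/L)\to c_*k^\gamma$, and $n/L\to0$. Inclusion–exclusion and (5.4) give

$$\mathcal E_K/n\to c_*\big(\beta-2m_\gamma(K)\big).$$

Since $\mathcal E_K\ge0$, this shows that $\beta\ge2\mathbb E[D^\gamma]$.

Pairs with both degrees at most $K$ contribute $O(n^2K^2/L)=o(n)$ to $\mathbb E[\widehat L]$. By Lemma 2.3(iv) and the $\ell^1$ convergence of $(d_k/L)_k$, pairs with exactly one degree at most $K$ contribute

$$2n\sum_k\mathbb E\big[1-(1-P_k)^D;\,D\le K\big]+o(n).$$

The sum increases to $\Phi_1$ as $K\to\infty$. This limit is finite, because $\mathbb E[\widehat L]=O(n)$ by (5.3) with $K=0$. Add the contribution in (5.3), and let $n\to\infty$, then $K\to\infty$, then $\varepsilon\to0$. We obtain $\mathbb E[\widehat L]/n\to\Lambda$. ∎

### 5.3 Proof of Theorem 1.1(i), (ii) and completion of Theorem 1.3

Put $\widehat N^+=\sum_{i,j}\widehat X_{ij}\widehat d_i\widehat d_j$. By Proposition 5.1 and (5.2), with high probability,

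$$\widehat M_2^2/\widehat L\ge n^{4/(\gamma\vee1)-1-o(1)}.$$

If $\gamma<1$, then $\widehat N^+\le\widehat L^2\le n^{2+o(1)}$ with high probability, which is negligible in comparison. If $1\le\gamma<2$, we use $1\wedge\lambda\le\lambda^{\gamma-1}$ to get

$$\mathbb E[\widehat N^+]\le C\sum_{i,j}d_id_j\lambda_{ij}^{\gamma-1}=CM_\gamma^2L^{1-\gamma}=n^{3-\gamma+o(1)}.\tag{5.5}$$

This is also negligible, because $(4/\gamma-1)-(3-\gamma)=(2-\gamma)^2/\gamma>0$. Thus

$$\widehat r_n=-(1+o_{\mathbb P}(1))\frac{\widehat M_2^2}{\widehat L\widehat M_3-\widehat M_2^2}.$$

In cases (i) and (ii) of Proposition 5.2 we have $\mathbb E[\widehat L]\gg h_n$, and so

$$\frac{\mathbb E[\widehat L]}{h_n}\,\widehat r_n\to-\frac{(\sum_k\eta_k^2)^2}{\sum_k\eta_k^3}.$$

In case (iii), the denominator divided by $n^4$ tends to $\Lambda\Phi_3-\Phi_2^2$. This is at least $\Phi_1\Phi_3>0$, since $\Lambda\ge2\Phi_1$ and $\Phi_2^2\le\Phi_1\Phi_3$. Theorem 1.1(i) and (ii) follow.

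Finally, let $1\le\gamma<2$ and $\mu<\infty$. By (2.4), $\mathbb E[\widetilde X_{ij}]\le1\wedge C\lambda_{ij}$, so (5.5) also holds for the uniform graph. Lemma 2.1(ii) and (2.2) then give

$$\frac{\mu n}{a_n}\,\widetilde r_n\to-\mathcal S_{\gamma/2}^2/\mathcal S_{\gamma/3}.$$

Since $\kappa_n\sim\mu n/a_n$, this completes the proof of Theorem 1.3. ∎

## Appendix

### A.1 Proof of Lemma 2.1

Write each sum as an integral of $T_n$. Part (i) follows from $T_n\le CU_n$ and Karamata's theorem. For (ii), apply (i) with $y=2\xi_Ka_n$. This gives $\sum_{k>K}(d_k/a_n)^p\le C\xi_K^{p-\gamma}$ for large $n$, and the bound vanishes as $K\to\infty$. Part (iii) follows directly from (2.1).

For (iv), put $z=y_n\wedge a_n$. By (2.1),

$$\Big|\sum_i(d_i\wedge z)^\gamma-n\mathbb E[(D\wedge z)^\gamma]\Big|\le\varepsilon n\,\mathbb E[(D\wedge z)^\gamma]+C_\varepsilon z^\gamma .$$

Karamata's theorem gives $z^\gamma\bar F(z)=o(m_\gamma(z))$, and $U_n(z)\ge c$. Hence both $z^\gamma$ and $z^\gamma U_n(z)$ are $o(nm_\gamma(z))$.

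Degrees above $z$ contribute $O(z^\gamma U_n(z))$ to $\sum_i(d_i\wedge z)^\gamma$. They enter the sum in (iv) only if $z=a_n$. In that case there are $O(1)$ of them, each of size $O(a_n)$. This proves (iv). ∎

### A.2 Proof of Lemma 2.2

*(i)* Put $G(y)=\sum_jg(d_j/y)$. By Lemma 2.1(i) and (ii), for $y\ge1$,

$$|G(y)|\le CU_n(y),\qquad |G(y)|\le C(a_n/y)^{\gamma+\delta}.\tag{A.1}$$

If $1\ll y\ll a_n$, then (2.1) gives $T_n(sy)/U_n(y)\to s^{-\gamma}$ for each $s>0$. By Lemma 2.1(i), degrees outside $[y/K,Ky]$ contribute at most $CK^{-\delta}+o(1)$ to $G(y)/U_n(y)$. Hence

$$G(y)/U_n(y)\to I(g)\qquad\text{whenever }1\ll y\ll a_n.\tag{A.2}$$

Write $t=t_n$ and $x_0=t/a_n$, so that $1\ll x_0\ll a_n$. The sum in the lemma is $\sum_{i:\,d_i\ge1}G(t/d_i)$. Let $\mathcal J=(Kx_0,a_n/K]$.

By the second bound in (A.1) and Lemma 2.1(i), vertices with $d_i\le Kx_0$ contribute at most

$$C\sum_i(d_i/x_0)^{\gamma+\delta}\mathbb 1\{d_i\le Kx_0\}=O_K(U_n(x_0)).$$

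There are $O_K(1)$ vertices with $d_i>a_n/K$. By the first bound in (A.1), each contributes at most $CU_n(t/\Delta)=O(U_n(x_0))$. The part of the integral

$$q_n(t)=\gamma\int_{x_0}^{a_n}U_n(x)U_n(t/x)\,\frac{dx}x$$

outside $\mathcal J$ is also $O_K(U_n(x_0))$.

These boundary terms are negligible. Indeed, $U_n(x)U_n(t/x)\sim U_n(x_0)$ uniformly on $[a_n/K,a_n]$. Thus $\liminf q_n(t)/U_n(x_0)\ge\gamma\log K$ for every $K$, so $q_n(t)\gg U_n(x_0)\to\infty$.

Now fix a small $\varepsilon>0$, and take first $K$ and then $n$ large. By (A.2),

$$|G(t/d_i)-I(g)U_n(t/d_i)|\le\varepsilon U_n(t/d_i)\qquad\text{for all }d_i\in\mathcal J.$$

Partition $\mathcal J$ into intervals $(x,\rho x]$ with $\rho\in[1+\varepsilon,(1+\varepsilon)^2]$. By (2.1), applied with $\varepsilon^2$, each interval contains $(1+O(\varepsilon))\,\gamma U_n(x)\log\rho$ degrees. On each interval, $U_n(\cdot)$ and $U_n(t/\cdot)$ vary by a factor $1+O(\varepsilon)$. Therefore

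$$\sum_{d_i\in\mathcal J}U_n(t/d_i)=(1+O(\varepsilon))\,\gamma\int_{\mathcal J}U_n(x)U_n(t/x)\,\frac{dx}x=(1+O(\varepsilon))\,q_n(t).$$

Letting $\varepsilon\to0$ proves (i).

*(ii)* Since $\mathcal L(x)=n^{o(1)}$ uniformly on $[1,a_n]$, we have $q_n(t)=n^{2+o(1)}t^{-\gamma}$ uniformly on $[a_n,a_n^2/2]$. On $[a_n^2/K,a_n^2]$ we have $q_n(t)=O_K(1)$, and hence $tq_n(t)=o(n)$.

The continuous function $tq_n(t)$ exceeds $\mu n$ at $a_n$ and vanishes at $a_n^2$, so a largest solution exists. The two estimates show that every solution is $o(a_n^2)$ and equals $n^{1/(\gamma-1)+o(1)}$. ∎

### A.3 Proof of Lemma 2.3

*(i)* Generate $\pi$ by ordering the half-edges according to a uniform permutation $\sigma$ and pairing consecutive positions. The random transposition walk on $L$ points has spectral gap $2/(L-1)$ [15]. Equivalently, every function $H$ satisfies

$$\operatorname{Var}H\le\frac1L\sum_{a<b}\mathbb E\big[(H(\sigma)-H(\sigma\circ(a\,b)))_+^2\big].$$

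Take $H=\sum_{i,j}c_{ij}A_{ij}$. If $A=X$, give every edge between $i$ and $j$ weight $2c_{ij}$. If $A=\widehat X$, give that weight to one edge for each adjacent pair $i\ne j$, and weight zero to all other edges.

Let $\omega(a)$ be the weight of the edge at position $a$. Transposing $a$ and $b$ decreases $H$ by at most $\omega(a)+\omega(b)$. Thus

$$\operatorname{Var}H\le2\,\mathbb E\sum_a\omega(a)^2=8\sum_{i,j}c_{ij}^2\,\mathbb E[A_{ij}].$$

*(ii)* A mixed factorial moment of total order $k$ counts ordered $k$-tuples of distinct pairs. Tuples in which two pairs share a half-edge cannot occur, and there are $o(L^k)$ of them. Every other tuple occurs with probability $(1+o(1))L^{-k}$. The factorial moments therefore converge to those of independent Poisson variables.

*(iii)* We use Ghosh's bound [6, Theorem 2.1], which extends that of Goldstein and Rinott [5]. For $u\ne v$, put

$$f^\circ(u,v)=f(u,v)-\frac{R_u+R_v}{L-2}+\frac{\sum_wR_w}{(L-1)(L-2)}.$$

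Then

$$\sigma_f^2:=\operatorname{Var}Y_f=\frac{2(L-2)}{(L-1)(L-3)}\|f^\circ\|^2 .$$

For $L\ge9$, the theorem bounds the Kolmogorov distance between $(Y_f-\mathbb E[Y_f])/\sigma_f$ and $\mathcal N$ by an absolute constant times $\sum_{u\ne v}|f^\circ(u,v)|^3/(L\sigma_f^3)$.

Under our hypotheses, $\|f^\circ-f\|^2\le C\sum_uR_u^2/L=o(\|f\|^2)$. Hence $\sigma_f^2\sim2\|f\|^2/L$. Since $\max|f^\circ|\le C\max|f|$, the distance is at most $C\max|f|/\sigma_f\to0$.

*(iv)* With $(x)_k$ denoting the falling factorial,

$$\mathbb E[(X_{ij})_k]=\frac{(d_i)_k(d_j)_k}{(L-1)(L-3)\cdots(L-2k+1)}.$$

The two inequalities follow from $\mathbb E[X_{ij}]-\frac12\mathbb E[(X_{ij})_2]\le p_{ij}\le\mathbb E[X_{ij}]$.

For the uniform asymptotics, take any sequence of pairs. Pass to a subsequence along which $\lambda_{ij}\to\lambda\in[0,\infty]$ and $d_j$ is constant or tends to infinity.

- If $\lambda=0$, both sides are asymptotic to $\lambda_{ij}$.
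- If $\lambda=\infty$, both sides tend to one, the left side by the second moment method.
- If $0<\lambda<\infty$, the factorial moments show that $X_{ij}$ converges to $\mathrm{Bin}(d_j,\lambda/d_j)$ for constant $d_j$, and to $\mathrm{Poi}(\lambda)$ otherwise. In either case the two sides have the same positive limit. ∎
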